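\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}[section]
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2}\ }
\DeclareMathOperator{\con}{\mathsf{con}}
\DeclareMathOperator{\diag}{\mathsf{diag}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
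\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Laws for triangular matrices over arbitrary semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the monoid of $n\times n$ triangular matrices over a semiring whose diagonal entries lie in a multiplicative submonoid $D$ containing $0$. We prove that for $n\ge4$ it is finitely based only if it satisfies no nontrivial identity. Nothing is assumed about the semiring or about $D$. For $n=3$ we find all the other finitely based cases when $D$ is commutative, and when $D$ is the whole of a ring or of a finite semiring. For $D=\{0,1\}$ we solve the Finite Basis Problem for every semiring and every $n$. Over commutative semirings we also solve it for laws with skew transposition, for all $D$ and all $n\ge3$.
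\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Multiplication of triangular matrices obeys the associative law, and sometimes it obeys nothing more. This is so over the integers, and the laws then have a finite basis for a trivial reason. Further laws appear when the entries come from a finite or a tropical semiring, or when the diagonal entries are restricted. The Finite Basis Problem asks whether finitely many of these laws imply the others.

Hu, Luo and Volkov~\cite{HLV26} recently gave a negative answer for several families. Their Theorem~2.1 says that, for $n\ge4$, the $n\times n$ triangular matrices over a \emph{finite} semiring with diagonal entries $0$ and $1$ form a strongly nonfinitely based monoid. By separate methods they also treat some infinite semirings and some other sets of diagonal entries.

We show that the negative answer depends neither on the semiring nor on the diagonal entries, as long as $0$ and $1$ are admitted: \emph{for $n\ge4$, one nontrivial law is enough to exclude a finite basis} (Theorem~\ref{thm:main}). The bound $4$ is best possible. In size three a second finitely based case arises over certain rings of positive characteristic (Theorem~\ref{thm:three}), and this case disappears when skew transposition is added (Theorem~\ref{thm:inv}). For the diagonal entries $0$ and $1$ we obtain a full classification (Theorem~\ref{thm:01}).

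Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:plain} concerns multiplication alone, and Section~\ref{sec:inv} adds skew transposition. The reader is assumed to know the elements of equational logic~\cite{BS81}, Green's relations, and the basic structure of completely regular semigroups~\cite{How95}. Deeper results are stated where they are used.

\section{Preliminaries}\label{sec:prelim}

\subsection{The matrix monoids under consideration}
Our semirings have commutative addition, an absorbing zero and an identity element $1\ne0$. Their multiplication need not be commutative. A \emph{pair} $(\bS,D)$ consists of a semiring $\bS$ and a set $D\subseteq\bS$ that contains $0$ and $1$ and is closed under multiplication. For $n\ge2$, let $T_n(\bS,D)$ be the monoid of upper triangular $n\times n$ matrices over $\bS$ with diagonal entries in $D$. We write $E$ for the identity matrix and $E_{ij}$ for the matrix units.

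The monoids denoted in~\cite{HLV26} by $T_n(\bS)$, $U^0T_n(\bS)$ and $U^{\pm}T_n(\bS)$ correspond to $D=\bS$, $D=\{0,1\}$ and $D=\{0,\pm1\}$. If the multiplicative idempotents of $\bS$ commute, taking them as $D$ gives $ET_n(\bS)$.

A pair satisfies a \emph{linear law} if, for some $r\ge1$ and some distinct $I,J\subseteq\{0,\dots,r\}$,
\begin{equation}\label{eq:linear}
\sum_{i\in I}a^ibc^{r-i}=\sum_{i\in J}a^ibc^{r-i}\qquad\text{for all }a,c\in D,\ b\in\bS.
\end{equation}
Examples are $a^{h+1}bc=abc^{h+1}$, when $d^{h+1}=d$ throughout $D$, and $a^2b+abc+bc^2=a^2b+bc^2$ in the tropical semiring.

A pair is \emph{exceptional} if, for some $h\ge1$, we have $h\cdot1=0$ in $\bS$ and $d^{h+1}=d$ for all $d\in D$. In this case $\bS$ is a ring.

The \emph{threshold} $\tau$ of $\bS$ is the least integer $t\ge0$ such that $t\cdot1=(t+p)\cdot1$ for some $p\ge1$; the least such $p$ is the \emph{period}. If there is no such $t$, then $\tau=\infty$. Thus $\tau=0$ exactly for rings of positive characteristic, and $\tau=p=1$ exactly for additively idempotent semirings.

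\subsection{Identities and bases}
We allow the empty word, both in identities and as the image of a variable. This does not affect finite basedness of a monoid. We write $\con(\bu)$ for the set of variables of a word $\bu$. A variable is \emph{linear} in $\bu$ if it occurs exactly once, and \emph{repeated} if it occurs more often. An identity follows from a set $\Sigma$ if and only if its sides are connected by steps $\bp\,\theta(\bu)\,\bq\to\bp\,\theta(\bv)\,\bq$, where $\theta$ substitutes words for variables and $\bu\approx\bv$ or $\bv\approx\bu$ is in $\Sigma$.

A semigroup generating a finitely generated variety is \emph{strongly nonfinitely based} if it lies in no finitely based, finitely generated variety. Replacing `finitely generated' by `locally finite' defines \emph{inherently nonfinitely based} semigroups.

\subsection{Weights, markers and blocks}
An \emph{occurrence} of $\bw=w_1\cdots w_j$ in $\bu$ is a factorization $\bu=\bu_0w_1\bu_1\cdots w_j\bu_j$. Its \emph{gaps} are the sets $\con(\bu_i)$. A \emph{weighting} consists of substitutions $d_0,\dots,d_j$ into $D$ and elements $b_1,\dots,b_j\in\bS$. It gives the occurrence the weight
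\[
d_0(\bu_0)\,b_1\,d_1(\bu_1)\cdots b_j\,d_j(\bu_j).
\]
Let $\langle\bu,\bw\rangle$ be the sum of the weights of all occurrences of $\bw$ in $\bu$. For commutative $\bS=D$, the next lemma is due to Johnson and Fenner~\cite[Theorem~2.2]{JF19}, who extended a result of~\cite{DJK18}. The proof is the same.

\begin{lem}\label{lem:weights}
The monoid $T_n(\bS,D)$ satisfies $\bu\approx\bv$ if and only if $\langle\bu,\bw\rangle=\langle\bv,\bw\rangle$ for all words $\bw$ of length less than $n$ and all weightings.
\end{lem}

\begin{proof}
For a substitution $\varphi$, the entry $\varphi(\bu)_{kl}$ is the sum of the elements $\langle\bu,\bw\rangle$ over all paths $k=k_0<\dots<k_j=l$ and all $\bw$ of length $j$, where $d_i(x)=\varphi(x)_{k_ik_i}$ and $b_i=\varphi(w_i)_{k_{i-1}k_i}$. This proves sufficiency. Conversely, given $\bw$ and a weighting, let the diagonal of $\varphi(x)$ begin with $d_0(x),\dots,d_j(x)$, put $\varphi(w_i)_{i,i+1}=b_i$, and make all other entries zero. Then $\varphi(\bu)_{1,j+1}=\langle\bu,\bw\rangle$.
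\end{proof}

The \emph{markers} of a word are the positions of the first and last occurrences of its variables. They spell its \emph{skeleton}. The possibly empty factors between consecutive markers are its \emph{blocks}.

Attach to the displayed position in $\bu_0x\bu_1$ the triple $(\con(\bu_0),x,\con(\bu_1))$. The position is a marker exactly when $x\notin\con(\bu_0)\cap\con(\bu_1)$. As the position moves to the right, the number $|\con(\bu_0)|-|\con(x\bu_1)|$ increases when a marker is passed and is otherwise constant. Hence the triples of the markers determine the skeleton. Once the skeleton is known, specifying a triple amounts to specifying a variable and the marker or block where it stands.

\begin{lem}\label{lem:blocks}
Suppose that $T_n(\bS,D)$ satisfies $\bu\approx\bv$.
\begin{itemize}
\item[(a)] The words $\bu$ and $\bv$ have the same skeleton. In particular, they have the same linear variables in the same order.
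\item[(b)] If $\bS$ is a ring, the equalities of Lemma~\ref{lem:weights} remain true when the sums are restricted to occurrences in which each $w_i$ stands at a prescribed marker or in a prescribed block.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $d_0,d_1$ be the indicator functions of sets $A,B$ with $x\notin A\cap B$, and let $b_1=1$. At most one occurrence of $x$ has its gaps inside $A$ and $B$, and $\langle\bu,x\rangle$ tells whether there is one. So the markers of $\bu$ and $\bv$ have the same triples.

(b) Multiplying each $d_i$ by an indicator function confines the gaps to given sets. By inclusion and exclusion we may then prescribe the gaps exactly. The gaps determine the triples of the positions of all the $w_i$.
\end{proof}

\section{Laws involving multiplication}\label{sec:plain}

\subsection{Known results and our contribution}
Over a finite field $F$, the monoid $T_n(F)$ is nonfinitely based for $n\ge4$ \cite{VG03,GSV25}, and it is finitely based for $n=|F|=2$ \cite{ZLL12}. Over the Boolean semiring $\mathbb B$, the monoid $T_n(\mathbb B)$ is finitely based for $n=2$ and inherently nonfinitely based for $n\ge3$ \cite{VG04,LL11}. Tropical triangular matrices are nonfinitely based for $n=2,3$ \cite{CHLS16,HZL21}; their laws involving addition as well are treated in~\cite{JY26}. The monoid $U^0T_2(F)$ is finitely based for every field $F$ \cite{CHL16}, whereas $U^0T_3(F)$ is not in characteristic $0$ \cite{Vol15}.

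The closest work is~\cite{HLV26}. Besides the theorem on finite semirings quoted above, it proves nonfinite basedness of $U^{\pm}T_n(F)$ in characteristic $0$ and, for $n\ge4$, in odd characteristic. It also settles $U^0T_n(\bS)$ for additively idempotent $\bS$, and $ET_n(\bS)$ when, in addition, $e+1=1$ for all idempotents $e$.

Table~\ref{tab} displays our results. They settle Problems 2.1--2.4, 2.6 and 2.7 of~\cite{HLV26}, and its Problem~2.8 for $n\ge3$.

\begin{table}[ht]
\caption{FB, NFB, SNFB and INFB mean finitely, nonfinitely, strongly nonfinitely and inherently nonfinitely based. In the first two rows the monoid is assumed to satisfy a nontrivial identity. In the empty cells both FB and NFB occur.}\label{tab}
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Pair $(\bS,D)$ & $n=2$ & $n=3$ & $n\ge4$ & See\\
\hline
arbitrary & & & NFB & \ref{thm:main}\\
$D$ commutative, not exceptional & & NFB & NFB & \ref{thm:main}, \ref{thm:three}\\
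$D$ commutative, exceptional & FB & FB & NFB & \ref{thm:main}, \ref{prop:fb}\\
\hline
$D=\{0,1\}$, $\tau=0$ & FB & FB & SNFB, not INFB & \ref{thm:01}\\
$D=\{0,1\}$, $\tau=1$ & FB & INFB & INFB & \ref{thm:01}\\
$D=\{0,1\}$, $2\le\tau<\infty$ & NFB, not SNFB & INFB & INFB & \ref{thm:01}\\
$D=\{0,1\}$, $\tau=\infty$ & FB & NFB & NFB & \ref{thm:01}\\
\hline
\end{tabular}
\end{table}

\subsection{Proofs}
\subsubsection{Matrices of size at least four}

\begin{thm}\label{thm:main}
Let $(\bS,D)$ be any pair and let $n\ge4$. The monoid $T_n(\bS,D)$ is finitely based if and only if it satisfies no nontrivial identity. If it satisfies one, it has no basis in finitely many variables.
\end{thm}

We first describe words that identities in few variables cannot transform into one another. We then show that two such words form an identity.

Fix $k\ge1$ and a finite set $\mathcal A$ of words with a common content. Take copies $\mathcal A_0,\dots,\mathcal A_k$ of $\mathcal A$ over disjoint alphabets, and call their members \emph{tiles}. Take further variables $s_0,\dots,s_k$, called \emph{separators}. A \emph{strip} is a word $s_0\ba_0s_1\ba_1\cdots s_k\ba_k$ with $\ba_i\in\mathcal A_i$. A \emph{tiled word} is a product of strips. It is \emph{proper} if it uses no tile twice.

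For $n\ge3$, let $W_n$ be the submonoid of $T_n(\bS,D)$ formed by the matrices whose $(1,1)$ and $(n,n)$ entries are $1$. The following lemma adapts an argument of Gusev, Sapir and Volkov~\cite{GSV25}, which also combines unrepeated factors with distant repetitions of variables.

\begin{lem}\label{lem:rigid}
Let $n\ge3$. Suppose that $W_n$ satisfies no identity $x\approx x^{h+1}$ with $h\ge1$, and no identity between distinct members of $\mathcal A$. If $\bU$ and $\bV$ are distinct proper tiled words, then $\bU\approx\bV$ does not follow from the identities of $T_n(\bS,D)$ in at most $k$ variables.
\end{lem}

\begin{proof}
For $a\in\{0,1\}$, the matrices $E_{11}+aE_{2n}+E_{nn}$ form a left zero semigroup in $W_n$, and the matrices $E_{11}+aE_{12}+E_{nn}$ form a right zero semigroup. So identities of $W_n$ preserve the content, the order of first occurrences and the order of last occurrences. By hypothesis, they also keep linear variables linear.

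Next, if $T_n(\bS,D)$ satisfies $\bp t\ba t'\bq\approx\bp't\bb t'\bq'$ with $t,t'$ linear, then $W_n$ satisfies $\ba\approx\bb$. Indeed, let $\varphi$ send $t$ to $E_{1i}$, $t'$ to $E_{jn}$, and all other variables into $W_n$. The two sides take the values $\varphi(\ba)_{ij}E_{1n}$ and $\varphi(\bb)_{ij}E_{1n}$.

Let $\mathcal K$ consist of the words obtained from $\bU$ by replacing each tile with a word equal to it in $W_n$. Call these replacements \emph{cells}. The cells of a word in $\mathcal K$ are pairwise distinct, and $\bV\notin\mathcal K$. It suffices to show that applying an identity of $T_n(\bS,D)$ in at most $k$ variables does not lead out of $\mathcal K$.

By attaching a new linear variable at each end of the identity, we may write the step as $\theta(\bu)\to\theta(\bv)$, where $\theta(\bu)\in\mathcal K$ and $\bu$ has at most $k$ repeated variables. By Lemma~\ref{lem:blocks}(a),
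\[
\bu=t_0\ba_1t_1\cdots\ba_mt_m,\qquad \bv=t_0\bb_1t_1\cdots\bb_mt_m,
\]
where the $t_i$ are all the linear variables. We have seen that $W_n$ satisfies each $\ba_i\approx\bb_i$.

The image of a repeated variable contains at most one separator, since otherwise a whole cell would be repeated. If $\theta(\ba_i)$ contained $k+1$ consecutive separators, two of them would therefore come from the same variable and be equal. But any $k+1$ consecutive separators are distinct. Hence
\[
\theta(\ba_i)=\bp_0s^{(1)}\bp_1\cdots s^{(j)}\bp_j,\qquad j\le k,
\]
where the $s^{(l)}$ are distinct separators and the $\bp_l$ are factors of consecutive cells. In particular, the $\bp_l$ have disjoint contents. By the first paragraph, $\theta(\bb_i)=\bp'_0s^{(1)}\bp'_1\cdots s^{(j)}\bp'_j$ with $\con(\bp'_l)=\con(\bp_l)$. Erasing the other variables shows that $W_n$ satisfies $\bp_l\approx\bp'_l$. Thus $\theta(\bv)\in\mathcal K$.
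\end{proof}

The second ingredient combines counting with padding by a long common context. Such padding is familiar from identities of tropical matrices~\cite{Izh14}; here it makes up for the absence of subtraction.

\begin{prop}\label{prop:identity}
Suppose that $(\bS,D)$ satisfies a linear law and that $D$ satisfies a nontrivial identity $\ba\approx\bb$. Let $\mathcal A$ consist of the $2^N$ words $\bw_1\cdots\bw_N$, where $\bw_i$ is the copy of $\ba$ or of $\bb$ over the $i$-th of $N$ disjoint alphabets. For all $n,k$ and all sufficiently large $N$, the monoid $T_n(\bS,D)$ satisfies an identity between two distinct proper tiled words.
\end{prop}

\begin{proof}
Note that $\con(\ba)=\con(\bb)$, because $0,1\in D$. Fix $n$, $k$ and the law \eqref{eq:linear}. We may assume that the largest element $i_0$ of the symmetric difference of $I$ and $J$ lies in $I$. Call a quantity \emph{small} if it is bounded by a polynomial in $N$.

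\step{1}{Strips as linear forms.}
A strip has $(k+1)(N+1)$ places, each filled by a separator or by a copy of $\ba$ or $\bb$. A \emph{feature} is a choice of at least one and at most $n-1$ places, together with the factors filling them. The set $\Phi$ of all features has small size.

Given a substitution $\varphi$ into $T_n(\bS,D)$, split the value of each factor into its diagonal and strictly triangular parts. Since $D$ satisfies $\ba\approx\bb$, the diagonal part depends only on the place. Multiplying out, we get $\varphi(\bc)=\Delta+\sum_\alpha B_\alpha$ for each strip $\bc$, where $\alpha$ runs over the features of $\bc$. Here $\Delta$ is a diagonal matrix over $D$, each $B_\alpha$ is strictly triangular, and none of these matrices depends on $\bc$.

We therefore use polynomials with nonnegative integer coefficients in noncommuting indeterminates $z$ and $\alpha\in\Phi$. Put $\widehat\bc=z+\sum_\alpha\alpha$, summing over the features of $\bc$, and extend this multiplicatively to tiled words. The \emph{length} of a monomial counts all its letters, and its \emph{degree} counts only the features. Let $f_j$ be the part of degree $j$ of a polynomial $f$.

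Write $f\sim g$ if $f$ and $g$ agree whenever $z$ is replaced by a diagonal matrix over $D$ and the features by strictly upper triangular matrices, all of size $n$. This is a semiring congruence. It suffices to find distinct proper tiled words with $\widehat\bU_j\sim\widehat\bV_j$ for all $j<n$. Applying \eqref{eq:linear} entrywise gives
\begin{equation}\label{eq:move}
\sum_{i\in I}\lambda z^{si}\mu z^{s(r-i)}\nu\ \sim\ \sum_{i\in J}\lambda z^{si}\mu z^{s(r-i)}\nu
\end{equation}
for all monomials $\lambda,\mu,\nu$ and all $s\ge1$. The difference of the two sides, as a polynomial over $\mathbb Z$, is called an \emph{elementary difference}.

\step{2}{Reduction of monomials.}
A monomial of degree $j$ has $j+1$ runs of $z$, possibly empty. A run is \emph{long} if its length is at least $r$. A monomial is \emph{reduced} if it has at most one long run. We claim that each monomial of length $L\ge2$ and degree $j<n$ is a signed sum of $L^{O(1)}$ reduced monomials and elementary differences, all of length $L$ and degree $j$.

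Take two long runs, the left one of length $a$ and the right one of length $c$. Put $s=\lfloor\min(a,c)/r\rfloor$, so that $s\ge\min(a,c)/(2r)$. The monomial is the term with $i=i_0$ of a relation \eqref{eq:move} whose displayed powers of $z$ lie in these two runs. Hence it equals an elementary difference plus a signed sum of at most $r$ monomials, in each of which at least $s$ letters have moved from the left run to the right one. If both runs are still long, the ratio $c/a$ has been multiplied by at least $1+1/(2r)$.

This ratio lies between $1/L$ and $L$. So after $O(\log L)$ rounds, which create $L^{O(1)}$ terms, one of the two runs is no longer long in any remaining monomial. The other runs are unchanged. Repeating the procedure fewer than $n$ times proves the claim.

Fix such a sum for each monomial, keep only its reduced monomials, and extend additively to a map $\rho$.

\step{3}{Equality up to extra summands.}
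For $1\le j\le n$, consider the following assertion.
\begin{itemize}
\item[$(*_j)$] There are distinct proper tiled words $\bU,\bV$ with the same small number $L$ of strips such that
\[
\widehat\bU_i+K_i\sim\widehat\bV_i+K_i\qquad(0\le i<n),
\]
where $K_i$ is a sum of a small number of monomials of length $L$ and degree $i$, counted with repetitions, and $K_i=0$ for $i<j$.
\end{itemize}
Our goal is $(*_n)$. We first prove $(*_1)$.

There are at most $\beta=n^2(r|\Phi|)^n$ reduced monomials of a given length and of degree less than $n$. Put $L=N\beta$, which is small. For large $N$ we can choose $2L$ strips without common tiles. Allowing two of them at each of $L$ positions gives $2^L$ proper tiled words. For each such word $\bU$, the coefficients of $\rho(\widehat\bU_0),\dots,\rho(\widehat\bU_{n-1})$ are small in absolute value. This list thus takes at most $2^{O(\beta\log N)}<2^L$ values.

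Choose $\bU\ne\bV$ with the same list. Then $\widehat\bU_i-\widehat\bV_i$ is a signed sum of a small number of elementary differences. Collecting their sides, we write it as $K_i-H_i$ with $K_i\sim H_i$. Therefore $\widehat\bU_i+K_i\sim\widehat\bU_i+H_i=\widehat\bV_i+K_i$. We may take $K_0=0$, since $\widehat\bU_0=\widehat\bV_0=z^L$.

\step{4}{Removal of the extra summands.}
Assume $(*_j)$ with $1\le j<n$, and let $K_j=\mu_1+\dots+\mu_T$. Put $\sigma_t=1+rt$ and $m=r(1+rT)$. For $|l|\le m$ write
\[
\mu^{[l]}=z^{(m+l)L}\,\mu\,z^{(m-l)L}.
\]
Relation \eqref{eq:move} with $s=\sigma_tL$ gives
\begin{equation}\label{eq:borrow}
\sum_{i\in J}\mu_t^{[(i-i_0)\sigma_t]}\ \sim\ \sum_{i\in I}\mu_t^{[(i-i_0)\sigma_t]},
\end{equation}
and the right-hand side contains $\mu_t^{[0]}$. The numbers $(i-i_0)\sigma_t$, with $i\in J$ and $1\le t\le T$, are nonzero. They are also pairwise distinct, since the sign and the residue modulo $r$ of such a number determine $i-i_0$.

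We pass to $\bP\bU\bQ$ and $\bP\bV\bQ$, where $\bP$ and $\bQ$ have $mL$ strips each. Divide these words into segments of $L$ strips, numbered $-m,\dots,m$. For $i\in J$ and $1\le t\le T$, we make the following demand on segment $(i-i_0)\sigma_t$: whenever the $q$-th letter of $\mu_t$ is a feature, the $q$-th strip must have that feature. Each strip is subject to at most one demand, which leaves at least $2^{N-n}$ choices for each of its tiles. The number of strips is small, so both new words can be made proper.

The monomials on the left of \eqref{eq:borrow}, taken over all $t$, are distinct because $j\ge1$. They all occur in $\widehat\bP z^L\widehat\bQ$. Consequently $(\widehat\bP z^L\widehat\bQ)_j\sim z^{mL}K_jz^{mL}+H$ for some polynomial $H$, and
\[
(\widehat\bP\widehat\bU\widehat\bQ)_j\ \sim\ z^{mL}(\widehat\bU_j+K_j)z^{mL}+H+\sum_{0<i<j}(\widehat\bP\widehat\bU_i\widehat\bQ)_j.
\]
The same holds with $\bV$ in place of $\bU$, and the two right-hand sides are equivalent by $(*_j)$. So no extra summand is needed in degree $j$. In each other degree $i<n$, use $\bigl(\widehat\bP(K_0+\dots+K_{n-1})\widehat\bQ\bigr)_i$. It is zero for $i<j$, and it has a small number of terms because $n$ is fixed. This proves $(*_{j+1})$, and $(*_n)$ follows.
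\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A monoid without nontrivial identities is finitely based. Suppose that $T_n(\bS,D)$ satisfies a nontrivial identity $\bu\approx\bv$. If the sides have different lengths, replace it by $\bu t\bv\approx\bv t\bu$ with a new variable $t$. Now both sides have the same length $r+1\ge2$, and some variable $x$ occupies different sets of positions in them. Lemma~\ref{lem:weights}, with $\bw=x$ and constant substitutions $d_0=a$ and $d_1=c$, yields a linear law. This part of the argument works for all $n\ge2$.

The monoid $D$ also satisfies $\bu\approx\bv$. Let $\ba\approx\bb$ be a nontrivial identity of $D$ of least total length. It fails in $T_2(\bS,D)$. Otherwise Lemma~\ref{lem:blocks}(a) would give $\ba=x\ba'$ and $\bb=x\bb'$, and Lemma~\ref{lem:weights} with $\bw=x$, $d_0=0$ and $b_1=1$ would show that $D$ satisfies $\ba'\approx\bb'$.

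As $n\ge4$, the monoid $T_2(\bS,D)$ embeds in $W_n$ at rows and columns $2,3$. So $W_n$ violates $\ba\approx\bb$ and all identities $x\approx x^{h+1}$. Take $\mathcal A$ as in Proposition~\ref{prop:identity}. An identity between distinct members of $\mathcal A$ implies $\ba\approx\bb$ by erasing variables, and thus fails in $W_n$. For every $k$, Proposition~\ref{prop:identity} and Lemma~\ref{lem:rigid} now give an identity of $T_n(\bS,D)$ that does not follow from its identities in $k$ variables.
\end{proof}

\subsubsection{Matrices of size three}

\begin{thm}\label{thm:three}
Suppose that $D$ is commutative, or that $D=\bS$ and $\bS$ is finite or is a ring. Then $T_3(\bS,D)$ is finitely based if and only if it satisfies no nontrivial identity or the pair $(\bS,D)$ is exceptional.
\end{thm}

For rings we need a quantitative form of Shirshov's theorem. A word over an ordered alphabet is \emph{$d$-divisible} if it equals $\bw_0\bw_1\cdots\bw_d$ with $\bw_1\succ\dots\succ\bw_d$. Here $\succ$ is the lexicographic order in which a word is incomparable with its prefixes.

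\begin{prop}[Belov and Kharitonov~\cite{BK12}]\label{prop:BK}
For each $d$ there is a constant $c$ such that every word of length greater than $cl$ over $l$ letters is $d$-divisible or contains the $d$-th power of a nonempty word.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A ring satisfying $x^{h+1}=x$ is commutative~\cite{Jac45}. So if the pair is exceptional, $D$ is commutative, and Proposition~\ref{prop:fb} below gives a finite basis.

Suppose that the pair is not exceptional and that $T_3(\bS,D)$ satisfies a nontrivial identity. As before, there is a linear law. An identity $x\approx x^{h+1}$ of $W_3$ would give $d^{h+1}=d$ in $D$. It would also give $h\cdot1=0$, since the $(1,3)$ entry of $(E_{11}+E_{12}+E_{23}+E_{33})^{h+1}$ is $h\cdot1$. Thus $W_3$ satisfies no such identity.

If $D$ is commutative, apply Proposition~\ref{prop:identity} and Lemma~\ref{lem:rigid} to $xy\approx yx$, which fails in $W_3$.

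In the other cases we show that the words in $l$ variables define at most $2^{2^{O(l)}}$ functions on $T_3(\bS)$. This suffices. Indeed, let $\mathcal A$ consist of the $N!$ orderings of $N$ variables. No two of them are equal in $W_3$. There are at least $2^{N!/2}$ proper tiled words, in $l=(k+1)(N+1)$ variables. For large $N$ two of them define the same function, and Lemma~\ref{lem:rigid} applies.

The bound is clear for finite $\bS$, so let $\bS$ be a ring. Setting $b=c=1$ in \eqref{eq:linear} gives a monic polynomial $g$, with coefficients $0,\pm1$, that vanishes on $\bS$. The integer $m=g(2)$ is positive, and the ring $T_3(\bS)$ satisfies $mx=0$ and $g(x)^3=0$. Since $\mathbb Z[x]/(m,g^3)$ is finite, $T_3(\bS)$ satisfies $x^d=x^{d'}$ for some $d>d'\ge1$. Linearization gives $\sum_\pi x_{\pi(1)}\cdots x_{\pi(d)}=0$, where $\pi$ runs over all permutations of $\{1,\dots,d\}$.

These two laws express every word, as a function, as an integer combination of words that are not $d$-divisible and contain no $d$-th power. By Proposition~\ref{prop:BK}, such words have length at most $cl$. We count them by Latyshev's method, described in~\cite{BK12}. None has a strictly decreasing subsequence of $d$ letters, so each is a union of $d-1$ nondecreasing subsequences. It is determined by the distribution of its positions among the subsequences and by their multisets of letters. This leaves $2^{O(l)}$ words, and therefore $m^{2^{O(l)}}$ combinations.
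\end{proof}

\begin{cor}
Let $n\ge3$. For a ring $R$, the monoid $T_n(R)$ is finitely based if and only if either $R$ satisfies no law $x^i=x^j$ with $i\ne j$, or $n=3$ and $R$ satisfies $x^{h+1}=x$ for some $h\ge1$. For a finite semiring $\bS$, the monoid $T_n(\bS)$ is finitely based if and only if $n=3$ and $\bS$ is a direct product of fields.
\end{cor}

\begin{proof}
The argument with $g$ works in every size, and it also applies to $g=x^i-x^j$ with $i>j$. So $T_n(R)$ satisfies a nontrivial identity exactly when $R$ satisfies such a law. A ring with $x^{h+1}=x$ has positive characteristic, and the finite rings of this kind are the finite products of finite fields. Now apply Theorems~\ref{thm:main} and~\ref{thm:three}.
\end{proof}

\subsubsection{Exceptional pairs}

\begin{prop}\label{prop:fb}
If $(R,D)$ is exceptional and $D$ is commutative, then $T_2(R,D)$ and $T_3(R,D)$ are finitely based.
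\end{prop}

We use two finiteness theorems. The first, due to Krasilnikov~\cite{Kra91}, says that every group with nilpotent commutator subgroup has a finite basis of group identities. The second is a special case of the noetherian property of $\mathbf{FS}^{\mathrm{op}}$-modules.

\begin{prop}[{Sam and Snowden~\cite[Section~8.1]{SS17}}]\label{prop:SS}
Let $Q$ be a finite set. For each nonempty finite set $X$, let $K(X)$ be a subgroup of the free abelian group on $Q^X$. Suppose that composition with any surjection $X'\to X$ maps $K(X)$ into $K(X')$. Then there are finitely many elements $\xi_i\in K(X_i)$ such that each $K(X)$ is generated by their images under surjections $X\to X_i$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:fb}]
Let $h$ be as in the definition of an exceptional pair. For an idempotent $\eps\in D$, the set $D_\eps=\{d\in D\mid d^h=\eps\}$ is a group. Put $M=T_3(R,D)$, and let $\mathfrak n$ be the set of strictly upper triangular $3\times3$ matrices. Each $A\in M$ satisfies $hA=0$ and $(A^{h+1}-A)^3=0$. So there is a positive multiple $\omega$ of $h$ such that all the powers $A^\omega$ are idempotent.

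If a subgroup of $M$ has identity element $e$, its commutator subgroup lies in the group $e+e\mathfrak ne$, which is nilpotent of class at most $2$. By Krasilnikov's theorem, any family of subgroups of $M$, or of $T_2(R,D)$, generates a finitely based variety. The exponents divide $\omega$, so the basis may be taken to consist of monoid identities.

Steps 1--5 deal with $M$.

\step{1}{Reduction to blocks.}
For idempotents $\eps,\eta\in D$, put $\pi(A)=\diag(\eps,1,1)\,A\,\diag(1,1,\eta)$. This map is multiplicative on $M$, since $D$ is commutative. Let
\[
C_{\eps\eta}=\{A\in M\mid \pi(A)=A,\ A_{11}\in D_\eps,\ A_{33}\in D_\eta\},
\]
a monoid with identity element $\diag(\eps,1,\eta)$. Write $\bu=_C\bv$ if $\bu\approx\bv$ holds in all these monoids. This implies $\con(\bu)=\con(\bv)$. We need three facts.
\begin{itemize}
\item[(C1)] $x^{\omega+1}=_Cx$.
\item[(C2)] If $\bu=_C\bv$ and $\con(\bu)\subseteq\con(\bp)\cap\con(\bq)$, then $M$ satisfies $\bp\bu\bq\approx\bp\bv\bq$.
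\item[(C3)] If $\ba,\bb$ are corresponding blocks of the sides of an identity of $M$, then $\ba=_C\bb$.
\end{itemize}

For (C1), take $A\in C_{\eps\eta}$. The idempotent $f=\diag(\eps,1,\eta)-A^\omega$ commutes with $A$. Its first column and last row are zero, so $f\mathfrak nf=0$. As $Af\in\mathfrak n$, we get $A-A^{\omega+1}=Af=f(Af)f=0$.

For (C2), take a substitution $\varphi$ into $M$, and put $\eps=(\varphi(\bp)_{11})^h$ and $\eta=(\varphi(\bq)_{33})^h$. Then $\pi\varphi$ maps $\con(\bu)$ into $C_{\eps\eta}$, and $\varphi(\bp)A\varphi(\bq)=\varphi(\bp)\pi(A)\varphi(\bq)$ for all $A\in M$.

For (C3), write the identity as $\bp\ba\bq\approx\bp'\bb\bq'$. Lemma~\ref{lem:blocks}(b), applied to two consecutive markers, shows that any two corresponding blocks are equal in $D$. So $\ba\approx\bb$, $\bp\approx\bp'$ and $\bq\approx\bq'$ hold in $D$. Let $\varphi$ map all variables into $C_{\eps\eta}$, and put $Z=\varphi(\ba)-\varphi(\bb)\in\mathfrak n$. Expand its entries as in the proof of Lemma~\ref{lem:weights}. Lemma~\ref{lem:blocks}(b) gives
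\[
\varphi(\bp)_{11}Z_{13}\varphi(\bq)_{33}=0,\qquad \varphi(\bp)_{11}Z_{12}=0,\qquad Z_{23}\varphi(\bq)_{33}=0.
\]
For the first equality, use occurrences of length $1$ and $2$ inside the block. For the second, use one position in the block followed by the marker on its right, with $b_2=1$ and $d_2=1$. The third is symmetric. Since $\pi(Z)=Z$, cancellation in $D_\eps$ and $D_\eta$ gives $Z=0$.

\step{2}{Lower corners.}
The lower right $2\times2$ corners of the matrices in $C_{\eps\eta}$ form the monoid
\[
B_\eta=\left\{\left(\begin{smallmatrix}d&b\\0&c\end{smallmatrix}\right)\;\middle|\;d\in D,\ b\in R\eta,\ c\in D_\eta\right\},
\]
a morphic image of $C_{\eps\eta}$. It has the following properties.
\begin{itemize}
\item[(B1)] $eye=ey$ for all $e,y\in B_\eta$ with $e^2=e$.
\item[(B2)] If $\bu\approx\bv$ holds in all $B_\eta$, then $\bu^\omega\bv=_C\bv$.
\item[(B3)] If $\bu_0x\bu_1\approx\bv_0x\bv_1$ holds in all $B_\eta$ and $x\notin\con(\bu_0\bv_0)$, then so does $\bu_0\approx\bv_0$.
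\end{itemize}

For (B1), the matrix $f=\diag(1,\eta)-e$ has zero second row, and $ef=0$. Hence $eyf=e_{11}y_{11}f=y_{11}ef=0$.

For (B2), let $A,A'\in C_{\eps\eta}$ have the same corner. Then $A'-A$ is zero outside its first row, whose entries lie in $\eps R$. So $A^\omega(A'-A)=A'-A$, and (C1) gives $A^\omega A'=A'$.

For (B3), send $x$ to $\left(\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right)$ and each other variable $y$ to $\diag(d(y),1)$. The $(1,2)$ entries show that $\bu_0\approx\bv_0$ holds in $D$. Now let $\varphi$ be a substitution into $B_\eta$ with $\varphi(x)=\diag(0,\eta)$. Then $\varphi(\bu_0)\diag(0,c)=\varphi(\bv_0)\diag(0,c')$ for some $c,c'\in D_\eta$. The diagonals of $\varphi(\bu_0)$ and $\varphi(\bv_0)$ agree, so $c=c'$. Cancelling $c$ shows that their $(1,2)$ entries agree too.

\step{3}{Deduction in context.}
We build a finite set $\Sigma$ of identities of $M$ in stages. For a finite alphabet $Y$ and words $\bu,\bv$ over it, write $\bu\equiv\bv$ if $\Sigma$ implies $\bp\bu\bq\approx\bp\bv\bq$ whenever $Y\subseteq\con(\bp)\cap\con(\bq)$. This is a congruence, and the quotient monoid $F$ satisfies $\Sigma$. By Lemma~\ref{lem:blocks}(a) and (C3), it suffices to choose $\Sigma$, independently of $Y$, so that
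\begin{equation}\label{eq:goal}
\bu=_C\bv\ \text{ and }\ \con(\bu)=Y\ne\varnothing\quad\Longrightarrow\quad\bu\equiv\bv.
\end{equation}
Any identity of $M$ can then be derived one block at a time.

Start with two identities that hold by (C1) and (C2):
\[
xt_1\,x\,t_2x\approx xt_1\,x^{\omega+1}t_2x,\qquad
zt_1xy\,(xyz)\,yzt_2x\approx zt_1xy\,(xyz)^{\omega+1}yzt_2x.
\]
We show by induction on length that $\bw\equiv\bw^{\omega+1}$. The first identity handles single letters. If $\bw=x\by z$ with $x,z\in Y$, then
\[
\bw\equiv(x\by)^\omega\bw(\by z)^\omega\equiv(x\by)^\omega\bw^{\omega+1}(\by z)^\omega\equiv\bw^{\omega+1}.
\]
The outer steps use the induction hypothesis. The middle one uses the second identity, whose first $z$ and last $x$ are supplied by the context.

Thus $F$ is completely regular, that is, a semilattice of completely simple semigroups. In such a monoid, say that $x$ is \emph{above} an idempotent $e$ if its component is greater than or equal to that of $e$. Then $[x]:=exe$ lies in the maximal subgroup $H_e$, where inverses are powers.

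A \emph{local law} is an equality between two words in $e,x_1,\dots,x_l$ that begin and end with $e$, required for all idempotents $e$ and all $x_i$ above $e$. Substituting $\be=(sx_1\cdots x_ls)^\omega$ for $e$ turns it into an equivalent identity $\bg\approx\bg'$; to recover the local law, put $s=e$. If it holds in all $C_{\eps\eta}$, then $M$ satisfies $\be\bg\be\approx\be\bg'\be$ by (C2). So, by enlarging $\Sigma$, we can impose on $F$ any finite set of local laws valid in all $C_{\eps\eta}$.

\step{4}{The words in \eqref{eq:goal} lie in one subgroup of $F$.}
Let $\mathbf G$ be the variety generated by the subgroups of all $B_\eta$. Fix a finite basis for it, closed under interchanging sides. For each basis identity $\bg\approx\bg'$, in variables $x_1,\dots,x_l$, put
\[
\be=(s\,ab\,x_1\cdots x_l\,s)^\omega,\qquad \bc=\be a\bg bz,\qquad \bc'=\be a\bg'bz.
\]
By (B1), the map $y\mapsto ey$ is a morphism from the elements above $e$ in $B_\eta$ to $H_e$. So $\bc\approx\bc'$ holds in all $B_\eta$. By (B2) and (C2), $M$ satisfies
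\[
zt\be\cdot\bc^\omega\bc'\cdot(\bc')^\omega\approx zt\be\cdot\bc'\cdot(\bc')^\omega.
\]
Add these identities to $\Sigma$. When $z$ is a letter of $Y$, the context supplies $zt$. Hence $\bc^\omega\bc'\equiv\bc'$, and by symmetry $\bc\gR\bc'$ in $F$, whatever words over $Y$ replace the other variables. We deduce that
\begin{equation}\label{eq:R}
\bw\ba z\gR\bw\bb z\quad\text{if }z\in Y,\ \con(\ba\bb)\subseteq\con(\bw)\text{ and }\mathbf G\text{ satisfies }\ba\approx\bb.
\end{equation}
Indeed, derive $\ba\approx\bb$ from the basis using only words over $\con(\bw)$. For each step, let $a,b,x_i$ take the values prescribed by that step, and put $s=\bw^\omega$. Then $\be$ takes the value $\bw^\omega$ in $F$, and it remains to multiply $\bc\gR\bc'$ by $\bw$ on the left.

Now let $\bu=_C\bv$. By (B3) we can write $\bu=x_1\ba_1\cdots x_l\ba_l$ and $\bv=x_1\bb_1\cdots x_l\bb_l$, displaying the first occurrences. Let $\bu_i$ and $\bv_i$ be the prefixes ending with the displayed $x_i$. Again by (B3), $\mathbf G$ satisfies $\bu_i\ba_i\approx\bv_i\bb_i$ for $i<l$. If $\bu_i\gR\bv_i$, then \eqref{eq:R} gives
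\[
\bv_{i+1}\equiv\bu_i\,(\bu_i^{\omega-1}\bv_i\bb_i)\,x_{i+1}\ \gR\ \bu_i\ba_ix_{i+1}=\bu_{i+1}.
\]
By induction, $\bu_l\gR\bv_l$. In a completely regular monoid, a word is $\mathcal R$-related to each prefix of the same content. So $\bu\gR\bv$.

Reflection in the secondary diagonal is an anti-isomorphism from $M$ onto $T_3(R^{\mathrm{op}},D)$ that takes $C_{\eps\eta}$ to $C_{\eta\eps}$. Hence finitely many further identities ensure $\bu\gL\bv$. Both words then lie in $H_e$, where $e$ is the class of $\bu^\omega$.

\step{5}{Computation in the subgroup.}
For $p,x,y,z$ above $e$, define in $H_e$
\[
\delta(p,x,y,z)=[p]\,[xyz]\,[yz]^{-1}[y]\,[xy]^{-1}[p]^{-1}.
\]
We evaluate this in $C_{\eps\eta}$. Put $f=E-e$. As $D$ is commutative, $exf$ and $fxe$ lie in $\mathfrak n$ for every $x\in M$. Inserting $E=e+f$ between factors and using $\mathfrak n^3=0$, we obtain
\[
[xyz]=[xy]\,[y]^{-1}[yz]+exf\,y\,fze.
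\]
Therefore, with the inverse taken in $D_\eta$,
\begin{equation}\label{eq:delta}
\delta(p,x,y,z)=e+p_{11}\,(exf)_{12}\,y_{22}\,(fze)_{23}\,(pxyz)_{33}^{-1}\,E_{13}.
\end{equation}
Such elements multiply by adding the coefficients of $E_{13}$. So the following local laws hold in all $C_{\eps\eta}$, and we impose them on $F$:
\begin{itemize}
\item[(L1)] any two values of $\delta$ commute;
\item[(L2)] $[p']\,\delta(p,x,y,z)\,[p']^{-1}=\delta(p'p,x,y,z)$;
\item[(L3)] $\delta(p_1p_2p_3p_4,x,y_1y_2y_3y_4,z)=\delta(p_1p_3p_2p_4,x,y_1y_3y_2y_4,z)$;
\item[(L4)] the elements $[x_i]$ satisfy a fixed finite basis of the variety generated by the subgroups of all $C_{\eps\eta}$.
\end{itemize}

For a word $\bu=u_1\cdots u_m$ whose letters are above $e$, we have in $F$
\begin{equation}\label{eq:collect}
[\bu]=\prod_{i<j}\delta(u_1\cdots u_{i-1},\,u_i,\,u_{i+1}\cdots u_{j-1},\,u_j)\cdot[u_1]\cdots[u_m].
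\end{equation}
To see this, put $g_j=[u_1\cdots u_j][u_2\cdots u_j]^{-1}$. The factor with indices $1,j$ equals $g_jg_{j-1}^{-1}$, so the product of the factors with $i=1$ is $[\bu][u_2\cdots u_m]^{-1}[u_1]^{-1}$. Now use induction on $m$ and (L2).

Let $\bu=_C\bv$. By (L4), the products $[u_1][u_2]\cdots$ and $[v_1][v_2]\cdots$ are equal. It remains to compare the products of the values of $\delta$.

Let $\Omega$ be the finite monoid $\langle t\mid t^{\omega+1}=t\rangle$. By (L3) and $x^{\omega+1}\approx x$, the value $\delta(\bp,x,\by,z)$ depends on words $\bp,\by$ over a finite alphabet $X$ only through their vectors of multiplicities in $\Omega^X$. Identify $(\bp,\by)$ with an element of $(\Omega\times\Omega)^X$. Let $K(X)$ be the group of formal sums $\sum_in_i(\bp_i,\by_i)$ for which the local law
\[
\prod_i\delta(\bp_i,x',\by_i,z')^{n_i}=e
\]
holds in all $C_{\eps\eta}$. Its variables are those of $X$ and two new ones, $x'$ and $z'$.

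A surjection $X'\to X$ acts on these sums by substituting for each variable the product of its preimages. So Proposition~\ref{prop:SS} applies. Impose on $F$ the local laws of the finitely many generators. Local laws are preserved by such substitutions and can be multiplied and inverted. Hence $F$ obeys the local law of every element of every $K(X)$. This completes the construction of $\Sigma$.

By \eqref{eq:collect}, it now suffices to check, for all $x,z\in Y$, that
\begin{equation}\label{eq:member}
\sum_{\bu=\bu_0x\bu_1z\bu_2}(\bu_0,\bu_1)-\sum_{\bv=\bv_0x\bv_1z\bv_2}(\bv_0,\bv_1)\in K(Y).
\end{equation}
Give $e$, $x'$, $z'$ and the variables of $Y$ admissible values in $C_{\eps\eta}$. Let $d_1,d_2,d_3$ record the diagonal entries, and put $b_1=(ex'f)_{12}\in\eps R$ and $b_2=(fz'e)_{23}\in R\eta$. Define $\psi\colon Y\to C_{\eps\eta}$ with the same diagonals, with $\psi(x)_{12}=b_1$ and $\psi(z)_{23}=b_2$, and with all other off-diagonal entries zero. By \eqref{eq:delta}, the first sum in \eqref{eq:member} contributes to the coefficient of $E_{13}$ the element
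\[
\sum d_1(\bu_0)\,b_1\,d_2(\bu_1)\,b_2\,d_3(\bu_0x'\bu_1z')^{-1}
=\psi(\bu)_{13}\;d_3(xz)\,d_3(\bu x'z')^{-1}.
\]
Since $\psi(\bu)=\psi(\bv)$, the second sum contributes the same element. This proves \eqref{eq:member} and \eqref{eq:goal}, so $M$ is finitely based.

\step{6}{Size two.}
Let $G_{\eps\eta}$ be the group of matrices $\left(\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right)$ with $a\in D_\eps$, $b\in\eps R\eta$ and $c\in D_\eta$. Fix a finite basis of the common identities of these groups. By the proof of (C2), the monoid $T_2(R,D)$ satisfies
\begin{equation}\label{eq:T2}
xt_1x^\omega t_2x\approx xt_1t_2x\qquad\text{and}\qquad\bg\bg'\cdot\bg\cdot\bg\bg'\approx\bg\bg'\cdot\bg'\cdot\bg\bg'
\end{equation}
for each $\bg\approx\bg'$ in the basis. With these identities as $\Sigma$, the monoid $F$ is a group that satisfies the basis.

It remains to show that corresponding blocks $\ba,\bb$ of an identity $\bp\ba\bq\approx\bp'\bb\bq'$ of $T_2(R,D)$ are equal in each $G_{\eps\eta}$; we then take $Y=\con(\ba\bb)$. Apply Lemma~\ref{lem:blocks}(b) to each of the two neighboring markers. It shows that $\bp\approx\bp'$, $\bp\ba\approx\bp'\bb$ and $\bq\approx\bq'$ hold in $D$. Applied to the block, it gives $\varphi(\bp)_{11}(\varphi(\ba)-\varphi(\bb))_{12}\varphi(\bq)_{22}=0$ for every substitution $\varphi$ into $G_{\eps\eta}$. Cancellation yields $\varphi(\ba)=\varphi(\bb)$.
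\end{proof}

\subsubsection{Matrices with diagonal entries $0$ and $1$}

\begin{thm}\label{thm:01}
Let $\bS$ be any semiring, with threshold $\tau$. The monoid $U^0T_n(\bS)$ is
\begin{itemize}
\item[(a)] finitely based if and only if $n=2$ and $\tau\in\{0,1,\infty\}$, or $n=3$ and $\tau=0$;
\item[(b)] inherently nonfinitely based if and only if $n\ge3$ and $1\le\tau<\infty$;
\item[(c)] strongly nonfinitely based if and only if $n\ge3$ and $1\le\tau<\infty$, or $n\ge4$ and $\tau=0$.
\end{itemize}
\end{thm}

\begin{proof}
For $D=\{0,1\}$, the element $\langle\bu,\bw\rangle$ is $b_1\cdots b_j$ times the number of occurrences of $\bw$ with gaps inside given sets. By Lemma~\ref{lem:weights}, an identity holds exactly when these numbers for its two sides are equal in $\bS$. So $U^0T_n(\bS)$ has the same identities as $U^0T_n(\bS_0)$, where $\bS_0$ is the subsemiring generated by $0$ and $1$. The analogous fact for unitriangular matrices is in~\cite[Section~3]{JF19}.

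If $\tau=\infty$, the identities are those of $U^0T_n(\mathbb Q)$, and the variety is not locally finite. It is finitely based for $n=2$ by~\cite{CHL16}. For $n\ge3$, Proposition~\ref{prop:identity} supplies a nontrivial identity, and Theorems~\ref{thm:main} and~\ref{thm:three} apply. From now on, $\bS=\bS_0$ is finite, with period $p$.

Let $\tau=0$. Proposition~\ref{prop:fb} covers $n\le3$. For $n\ge4$, the monoid is strongly nonfinitely based by \cite[Theorem~2.1]{HLV26}. For an idempotent $e$, the matrices $A=eAe$ with the same diagonal as $e$ form a nilpotent group, which contains every subgroup with identity $e$. In particular, if all $\omega$-th powers are idempotent, the monoid satisfies $((xy)^\omega(yx)^\omega(xy)^\omega)^\omega\approx(xy)^\omega$. This fails in the six-element Brandt monoid. A finite semigroup with nilpotent subgroups can be inherently nonfinitely based only if its variety contains that monoid \cite[Theorem~2]{Sap87}. So $U^0T_n(\bS)$ is not inherently nonfinitely based, as was noted for finite fields in~\cite{HLV26}.

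Let $\tau\ge1$. Then $\bS$ maps onto $\mathbb B$, so $U^0T_n(\bS)$ maps onto $T_n(\mathbb B)$. The latter is inherently nonfinitely based for $n\ge3$ \cite{VG04,LL11}. Only $n=2$ is left.

Call two words \emph{similar} if they have the same skeleton and the multiplicities of each variable in corresponding blocks are equal in $\bS$. Similar words form an identity of $U^0T_2(\bS)$. Let $\Sigma$ consist of
\[
xt_1x^\tau t_2x\approx xt_1x^{\tau+p}t_2x\qquad\text{and}\qquad\bp\,xy\,\bq\approx\bp\,yx\,\bq,
\]
where $\bp\in\{xt_1yt_2,\,yt_1xt_2\}$ and $\bq\in\{t_3xt_4y,\,t_3yt_4x\}$. An application of $\Sigma$ changes a word within one block and produces a similar word. Conversely, $\Sigma$ allows us to sort the blocks and adjust their multiplicities. So its consequences are exactly the identities between similar words.

Two dissimilar words remain dissimilar when all but at most three suitable variables are erased. Words in three variables fall into finitely many similarity classes. Hence $\Sigma$ is a basis for a finite monoid, and $U^0T_2(\bS)$ is not strongly nonfinitely based.

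\smallskip
\emph{The case $\tau=1$.} Add to $\Sigma$ the identities $xy\,\bq\approx xyx^p\,\bq$, with $\bq$ as above, and their mirror images. They hold because the old positions keep their gaps, and any sets containing the gaps of the $p$ new positions contain those of the initial $x$.

Consider a block $\ba$ in a word $\bu_0\ba\bu_1$, and put $A=\con(\bu_0)$ and $B=\con(\bu_1)$. Call $x\in A\cap B$ \emph{admissible} for $\ba$ if some occurrence of $x$ has its gaps inside $A$ and $B$. Every variable of $\ba$ is admissible. Suppose that $x$ is admissible because of an occurrence in $\bu_0$. Then all letters after the last $x$ of $\bu_0$ lie in $B$. The new identities let us insert $x^p$ after each of these letters in turn, or after $x$ itself if there are none. Thus $x$ enters the block. The case of $\bu_1$ is symmetric.

These insertions preserve the skeleton and only enlarge the contents of blocks. So we can transform both sides of an identity until each block contains all its admissible variables. Corresponding blocks have the same admissible variables, as no positive integer is zero in $\bS$. They therefore have the same content. Their multiplicities are congruent modulo $p$, by Lemma~\ref{lem:blocks}(b) for the quotient $\mathbb Z/p\mathbb Z$ of $\bS$ if $p>1$. So the two sides are now similar, and we have a finite basis.

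\smallskip
\emph{The case $\tau\ge2$.} The monoid satisfies
\begin{equation}\label{eq:threshold}
x^{\tau-1}y_1\cdots y_k\,x\,z_1y_1\cdots z_ky_k\approx x^{\tau-1}y_1\cdots y_k\,x^{p+1}z_1y_1\cdots z_ky_k.
\end{equation}
Indeed, whenever the $p$ additional interior occurrences of $x$ are counted, so are the $\tau$ others.

Let $\bu\approx\bv$ be an identity of the monoid in fewer than $k$ variables, and let $\theta(\bu)$ be a factor of the left side of \eqref{eq:threshold}. We show that $\theta(\bu)=\theta(\bv)$, which excludes a finite basis. We may assume that $\theta$ erases no variable. No factor of length two other than $x^2$ occurs twice, so a repeated variable $a$ is mapped to some $y_i$ or to a power of $x$.

We claim that either $a$ occurs fewer than $\tau$ times, or some linear variable $t$ has fewer than $\tau$ occurrences of $a$ on each side. If $\theta(a)=y_i$, let $t$ be the variable covering $z_1$. If $\theta(a)$ is a power of $x$ and $a$ occurs $\tau$ times, then $y_1\cdots y_k$ is the image of a factor of $\bu$. Some variable $t$ of this factor has an image of length at least two, and it has the required property.

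A number smaller than $\tau$ is equal in $\bS$ to no other nonnegative integer. So the numbers of occurrences of $a$ with gaps inside $A$ and $B$ agree as integers for $\bu$ and $\bv$. This holds for all $A,B$ in the first alternative, and whenever $t\notin A\cap B$ in the second. By inclusion and exclusion, $a$ occurs equally often in corresponding blocks. Thus these blocks are rearrangements of each other. A variable in a block occurs at least three times in $\bu$, so its image is a power of $x$. Hence $\theta(\bu)=\theta(\bv)$.
\end{proof}

\subsection{Open problems}
In size three, our proofs use the hypotheses of Theorem~\ref{thm:three}.

\begin{problem}
Does Theorem~\ref{thm:three} hold for $D=\bS$ and an arbitrary semiring $\bS$?
\end{problem}

In size two, Theorem~\ref{thm:01} shows that a pair can be finitely based while being nonexceptional and having nontrivial identities. We have no general criterion there.

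\begin{problem}
For which finite commutative rings $R$ is $T_2(R)$ finitely based?
\end{problem}

\section{Laws involving multiplication and skew transposition}\label{sec:inv}

\subsection{Known results and our contribution}
The \emph{skew transpose} of a matrix $A$ is given by $(A^S)_{ij}=A_{n+1-j,\,n+1-i}$. In this section $\bS$ is commutative, which ensures that $(AB)^S=B^SA^S$. An involutory identity is a pair of words in the \emph{letters} $x$ and $x^*$, where $x$ runs over the variables. It is nontrivial if the two words differ.

The involutory monoid $(T_2(F),{}^S)$ is nonfinitely based for every field $F$ \cite{ZL20}. For infinite $F$ and $n\ge3$, the involutory monoid $(T_n(F),{}^S)$ has no nontrivial identity~\cite{HLV26}. Many negative results in~\cite{HLV26} are transferred from the plain case by a theorem of Lee, of which we need the following form.

\begin{prop}[{\cite[Theorem~4]{Lee17}}]\label{prop:lee}
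Suppose that an involutory semigroup with zero contains an idempotent $e\ne0$ with $ee^*=e^*e=0$. If its semigroup reduct is nonfinitely based, then so is the involutory semigroup.
\end{prop}

By Proposition~\ref{prop:fb}, this transfer cannot reach $3\times3$ matrices over finite fields. We treat them directly. The next theorem settles Problems 3.1--3.3 and 3.5 of~\cite{HLV26}, its Problem~3.4 for $n=3$, and its Problem~3.6 for commutative semirings.

\subsection{Proofs}

\begin{thm}\label{thm:inv}
Let $(\bS,D)$ be a pair with $\bS$ commutative, and let $n\ge3$. The following are equivalent:
\begin{itemize}
\item[(a)] $(T_n(\bS,D),{}^S)$ is finitely based;
\item[(b)] $(T_n(\bS,D),{}^S)$ satisfies no nontrivial involutory identity;
\item[(c)] $(\bS,D)$ satisfies no linear law.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (b) implies (a). Suppose that (b) fails. As in the proof of Theorem~\ref{thm:main}, there is an identity whose sides have equal length and in which some letter $x$ occupies different sets of positions. Give every letter the diagonal $(a,c,\dots,c,a)$. Add $bE_{12}$ to the value of $x$, and accordingly $bE_{n-1,n}$ to that of $x^*$. Since $n\ge3$, the $(1,2)$ entries yield a linear law. So (c) implies (b).

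Now assume a linear law; we must show that (a) fails. By Proposition~\ref{prop:identity}, $T_n(\bS,D)$ has a nontrivial plain identity. Theorems~\ref{thm:main} and~\ref{thm:three} and Proposition~\ref{prop:lee}, with $e=E_{11}$, finish the proof unless $n=3$ and the pair is exceptional. In that case take $\omega$ as in Proposition~\ref{prop:fb}, and put
\[
\bg=y^\omega(y^*)^\omega,\qquad\bx=x_1\cdots x_k\,x_1^*\cdots x_k^*.
\]

\step{1}{The identity $\bg^2\bx\bg^3\approx\bg^3\bx\bg^2$ holds.}
Let $G$ and $X$ be the values of $\bg$ and $\bx$. Apply the first identity in \eqref{eq:T2} to the upper left and lower right $2\times2$ corners. It shows that $G^3-G^2=\zeta E_{13}$ for some $\zeta\in\bS$. Also $G_{11}=G_{33}$ and $X_{11}=X_{33}$. Hence
\[
G^3XG^2-G^2XG^3=\zeta\,(X_{33}G_{33}^2-G_{11}^2X_{11})\,E_{13}=0.
\]

\step{2}{If $\bg^2\bx\bg^3\approx\bw$ holds, then $\bw=\bp\bx\bq$, where $\bp$ and $\bq$ are words in $y,y^*$.}
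If $A_{22}=1$, the first rows of the upper left corners of $A$ and $A^S$ can be chosen independently. So an involutory identity, read as a plain identity in the letters, holds in the monoid of matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ with $a\in D$. It therefore preserves the set of letters and the order of their first occurrences.

Send $x_i$ to $E_{12}$, so that $x_i^*$ goes to $E_{23}$. Send $y$ to $\diag(1,0,1)$ and the other variables to $E$. The left side takes the value $E_{13}$. Hence $x_i$ and $x_i^*$ occur exactly once in $\bw$, with no $y$ or $y^*$ between them. Together with the order of first occurrences, this proves the claim.

\step{3}{An invariant.}
Let $\psi(y)=E_{11}+E_{12}+E_{33}$. This matrix is idempotent, and $\psi(\bg^j)=E_{11}+jE_{13}+E_{33}$. Assign to $\bp\bx\bq$ the element $\psi(\bp)_{13}$. The sides of the identity in Step~1 receive $2$ and $3$, which differ in the ring $\bS$.

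Suppose that there is a finite basis, and derive that identity from it for large $k$. After attaching a new linear variable at each end, every step has the form
\[
\bp\bx\bq=\theta(\bu)\ \to\ \theta(\bv)=\bp'\bx\bq',
\]
where $\bu\approx\bv$ holds and involves fewer than $k$ letters. The image of some letter $s$ of $\bu$ must contain two of $x_1,\dots,x_k$, and hence a factor $x_ix_{i+1}$. The letter $s$ occurs in $\bv$ too, and it occurs only once on each side. The letter $s^*$ occurs on neither side, because $x_{i+1}^*x_i^*$ is a factor of neither word.

Modify $\theta(s)$ by inserting a new variable $t$ between $x_i$ and $x_{i+1}$, and then erase all the $x_j$ and $x_j^*$. We obtain the valid identity $\bp t\bq\approx\bp't\bq'$. Put $\psi(t)=E_{33}$ and compare the $(1,3)$ entries. This gives $\psi(\bp)_{13}=\psi(\bp')_{13}$. So every step preserves the invariant, a contradiction.
\end{proof}

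\subsection{Open problems}
The restriction $n\ge3$ is used throughout the preceding proof.

\begin{problem}
Is $(T_2(\bS,D),{}^S)$ nonfinitely based for every pair with $\bS$ commutative?
\end{problem}

\section*{Conclusion}
From size four on, the Finite Basis Problem for $T_n(\bS,D)$ reduces to the existence of a single nontrivial identity. Two rows and columns serve to isolate a factor between linear variables, and two more separate words that the diagonal cannot tell apart. In smaller sizes the arithmetic of the semiring matters. The remaining questions concern size two, and size three with noncommuting diagonal entries.

\end{document}
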